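\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bff}{{\boldsymbol{f}}}
\newcommand{\bfF}{{\boldsymbol{F}}}
\newcommand{\bfsigma}{{\boldsymbol{\sigma}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
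\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The converse of the toric Euler-Jacobi theorem]{The converse of the toric Euler-Jacobi theorem for arbitrary sparse systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a sparse system has as many zeros in the torus as the mixed volume of its polytopes, then the global residue vanishes on the monomials interior to their Minkowski sum. D'Andrea and Dickenstein proved a converse for indecomposable polytopes, assuming that the zeros in the toric compactification are finitely many and lie in its simplicial part. We remove both assumptions on the zeros. We then drop indecomposability as well: for every system we determine all linear relations satisfied by the interior monomials at the isolated zeros. They are spanned by Euler-Jacobi relations along fibres of monomial projections. This gives a necessary and sufficient condition for the Euler-Jacobi vanishing, and identifies exactly the polytopes for which the conclusion of D'Andrea and Dickenstein holds. We also prove that the toric and discrete jacobians of $n+1$ forms of ample degrees lie in the ideal of the forms whenever these have a common zero.
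\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history and the problem}

Euler observed that if $f$ is a polynomial of degree $d$ with simple roots, then the values of $h/f'$ at these roots add up to zero whenever $\deg h\le d-2$. Lagrange interpolation tells us two more things. This is the only linear relation among the values of such polynomials $h$, and no relation survives if a root of $f$ escapes to infinity. Jacobi extended the vanishing to two variables in 1835. Our aim is to find what becomes of the two complementary statements for an arbitrary sparse system.

Set $M=\Z^n$, $T=(\C^*)^n$ and $[n]=\{1,\dots,n\}$. Let $P_1,\dots,P_n\subset\R^n$ be lattice polytopes with sum $P$, and let $\bff=(f_1,\dots,f_n)$ be Laurent polynomials in $\C[M]=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$, with $f_i$ supported in $P_i$. Any of the coefficients may vanish. Multiplying the $f_i$ by monomials, we assume that $0\in P_i$ for all $i$. For a full-dimensional polytope $Q$, we write $\cL(Q^\circ)$ for the space of Laurent polynomials supported in its interior.

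The zero set $V_T(\bff)\subset T$ may be infinite. Let $Z$ be the set of its isolated points. Then
\begin{equation}\label{eq:split}
\C[M]/\langle\bff\rangle=A\times A',\qquad A=\prod_{\xi\in Z}A_\xi,
\end{equation}
where $A_\xi$ is the local algebra at $\xi$, of dimension $\mu_\xi$, and $A'$ is supported on the non-isolated zeros. We call $\deg V_T(\bff):=\dim A$ the \emph{degree} of the system. By Bernstein's theorem \cite{Ber75}, it is at most the mixed volume $\MV(P_1,\dots,P_n)$, and a generic system has exactly this number of zeros, all simple.

Let $\Res_\xi(h)$ be the Grothendieck residue of $\frac{h}{f_1\cdots f_n}\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$ at $\xi\in Z$, and put
\[
\Res^T_\bff(h)=\sum_{\xi\in Z}\Res_\xi(h),\qquad J^T_\bff=\det\Big(t_i\frac{\partial f_j}{\partial t_i}\Big).
\]
The following result is due to Khovanskii \cite{Kho78} for generic systems, which is the only case we use, and to Cattani and Dickenstein \cite{CD97} in general.

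\begin{theorem}[Toric Euler-Jacobi theorem]\label{EJ}
If $\dim P=n$ and $V_T(\bff)$ is finite of degree $\MV(P_1,\dots,P_n)$, then $\Res^T_\bff$ vanishes on $\cL(P^\circ)$.
\end{theorem}

For $I\subseteq[n]$ put $P_I=\sum_{i\in I}P_i$, with $P_\emptyset=\{0\}$. The sequence $P_1,\dots,P_n$ is \emph{essential} if $\dim P_I\ge|I|$ for all $I$. Otherwise the mixed volume is zero and no system has an isolated zero. For an essential sequence, we call $I$ \emph{tight} if $\dim P_I=|I|$. As in \cite{DD26}, an essential sequence is \emph{indecomposable} if $P_I$ has no lattice point in its relative interior whenever $I\ne\emptyset,[n]$ is tight.

Let $W$ be the image of $\cL(P^\circ)$ in $A$. We study the following conditions:
\begin{enumerate}
\item[i)] $\deg V_T(\bff)=\MV(P_1,\dots,P_n)$;
\item[ii)] $\Res^T_\bff$ vanishes on $\cL(P^\circ)$;
\item[iii)] $J^T_\bff\notin\cL(P^\circ)+\langle\bff\rangle$;
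\item[iv)] $W\neq A$.
\end{enumerate}

D'Andrea and Dickenstein \cite[Theorem 1.4]{DD26} proved that i), ii) and iii) are equivalent for indecomposable sequences, provided that $V_T(\bff)\ne\emptyset$ and that the common zeros in the toric variety $X_P$ are finitely many and lie in its simplicial part. They asked whether the last two hypotheses can be removed, and discussed the case of $\P^n$ using a theorem of Vasconcelos \cite{Vas92}. For generic systems with full-dimensional polytopes, Khovanskii had shown that $W$ is the kernel of the global residue; see \cite[Theorem 3.1]{Sop07}, and \cite[Theorem 6.4]{DD26} for an extension. Zero loci of excess dimension also appear in the Cayley-Bacharach theorems of Li \cite{Li18} and of Ein and Lazarsfeld \cite{EL19}. These go in the opposite direction: they recover a relation by making the numerator vanish along the excess locus.

\subsection{The converse for arbitrary systems and other results}

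Our first result removes every restriction on the zeros at infinity, and allows components of positive dimension in the torus.

\begin{theorem}\label{thmA}
Let $P_1,\dots,P_n$ be indecomposable and let $\bff$ be any system supported in these polytopes. Then {\rm i)}, {\rm iii)} and {\rm iv)} are equivalent. If $\bff$ has an isolated zero in $T$, they are also equivalent to {\rm ii)}. When they hold, $W$ is the kernel of $\Res^T_\bff\colon A\to\C$.
\end{theorem}

The proviso for ii) is unavoidable, since an empty sum vanishes. The theorem shows in particular that the interior monomials span $\C[M]/\langle\bff\rangle$ if and only if $V_T(\bff)$ is finite of degree less than the mixed volume. This answers \cite[Question 7.3]{DD26}.

For other polytopes, no two of i), ii), iii) need be equivalent.

\begin{example}\label{ex:c}
Let $P_1=[0,2]\times\{0\}$ and $P_2=[0,1]\times[0,2]$, of mixed volume $4$, and
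\[
f_1=(t_1-1)(t_1-2),\qquad f_2=(t_1-1)t_2^2+c\,t_2-t_1-1 .
\]
The interior monomials are $t_1t_2$ and $t_1^2t_2$. The line $t_1=2$ carries two zeros, counted with multiplicity. Over them, the residues of each interior monomial add up to $0$ by Euler's identity, while those of $J^T_\bff$ add up to $2$. So iii) always holds. On the line $t_1=1$ we have $f_2=ct_2-2$, so i) never holds. If $c=0$ this line carries no zero and ii) holds. If $c\ne0$, both interior monomials have global residue $-1/c$.
\end{example}

The line $t_1=2$ is the model for the next definition. Let $I$ be a proper tight set, possibly empty. Let $\lin P_I$ be the linear span of $P_I$, and put
\[
M_I=M\cap\lin P_I,\qquad T_I=\Hom(M_I,\C^*),
\]
with the natural projection $\pi_I\colon T\to T_I$. The subsystem $\bff_I=(f_i)_{i\in I}$ is a square system on $T_I$; let $m_I$ be the mixed volume of its polytopes with respect to $M_I$. The other polynomials restrict to a square system on each fibre of $\pi_I$. Its degree is at most the mixed volume $\overline m_I$, with respect to $M/M_I$, of the projections of the $P_i$, $i\notin I$. The product formula for mixed volumes \cite[Theorem 5.3.1]{Sch14} gives
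\begin{equation}\label{eq:prod}
\MV(P_1,\dots,P_n)=m_I\,\overline m_I .
\end{equation}
For $I=\emptyset$, we regard the point $T_I$ as a simple zero of the empty system, and $m_I=1$.

\begin{definition}
A \emph{full fibre} of $\bff$ is a fibre $\pi_I^{-1}(\eta)$, where $I$ is a proper tight set and $\eta\in T_I$ is an isolated zero of $\bff_I$, on which the system $(f_i)_{i\notin I}$ has degree $\overline m_I$.
\end{definition}

Thus i) says that $T$ itself is a full fibre. Here is our main result.

\begin{theorem}\label{thmB}
Let $P_1,\dots,P_n$ be essential and let $\bff$ be any system supported in these polytopes.
\begin{enumerate}
\item[(a)] An element $h\in A$ lies in $W$ if and only if
\begin{equation}\label{eq:rel}
\sum_{\xi\in Z\cap\pi_I^{-1}(\eta)}\Res_\xi(gh)=0
\end{equation}
for every full fibre $\pi_I^{-1}(\eta)$ and every $g\in\C[M_I]$.
\item[(b)] Condition {\rm ii)} holds if and only if every isolated zero lies on a full fibre.
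\item[(c)] Each of {\rm iii)} and {\rm iv)} holds if and only if there is a full fibre.
\end{enumerate}
\end{theorem}

This allows us to find the weakest possible hypothesis on the polytopes. For a proper tight set $I$, let $\Lambda_I\subseteq M_I$ be the subgroup generated by the lattice points of the $P_i$, $i\in I$. For a nonzero linear form $w$ vanishing on $P_I$, let $P_i^w$ be the face of $P_i$ where $w$ is minimal, and let $f_i^w$ be the part of $f_i$ supported there. For $C\subseteq[n]\setminus I$, let $\Lambda^w_C$ be generated by the differences $a-a'$ with $a,a'\in P_i^w\cap M$ and $i\in C$. We call $(w,C)$ an \emph{$I$-circuit} if $C$ is the only minimal subset of $[n]\setminus I$ for which the image of $\Lambda_C^w$ in $M/M_I$ has rank less than $|C|$.

\begin{theorem}\label{thmC}
For an essential sequence $P_1,\dots,P_n$, the following are equivalent:
\begin{enumerate}
\item conditions {\rm i)}, {\rm ii)}, {\rm iii)} are equivalent for every system having an isolated zero in $T$;
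\item for every proper tight set $I$ we have $m_I=[M_I:\Lambda_I]$, and $\Lambda^w_C\cap M_I\subseteq\Lambda_I$ for every $I$-circuit $(w,C)$.
\end{enumerate}
If $\Lambda_I=M_I$ for all proper tight sets, they hold exactly when the sequence is indecomposable, and otherwise some system with an isolated zero satisfies {\rm ii)} but not {\rm i)}.
\end{theorem}

For instance, the segments $[0,e_1+e_2]$, $[0,e_1-e_2]$, $[0,e_3]$ satisfy (2), although they do not form an indecomposable sequence. If the last one is replaced by the triangle with vertices $0,e_1,e_3$, the condition on circuits fails for $I=\{1,2\}$.

Our last result concerns the discrete jacobian $\Delta_{\bfF,\bfsigma}$ and the toric jacobian $J_\bfF$, recalled in Section~\ref{sec:ample}. It was proved in \cite[Theorem 1.5]{DD26} when some $n$ of the forms have finitely many common zeros, all in the simplicial part. For $\P^n$ it goes back to \cite{Spo89,Vas92}.

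\begin{theorem}\label{thmD}
Let $X_\Sigma$ be a complete toric variety of dimension $n$, and let $F_0,\dots,F_n$ be forms of ample Cartier degrees in its homogeneous coordinate ring, with a common zero in $X_\Sigma$. Then $\Delta_{\bfF,\bfsigma}\in\langle F_0,\dots,F_n\rangle$ for every complete flag $\bfsigma$ of cones of $\Sigma$. If the degrees are multiples of one ample Cartier degree, then also $J_\bfF\in\langle F_0,\dots,F_n\rangle$.
\end{theorem}

Neither jacobian lies in the ideal when there is no common zero (see \cite[Theorem 3.3]{DD26} and the references there), so both statements are equivalences. Theorems~\ref{thmA} and~\ref{thmD} answer \cite[Question 7.1]{DD26} for the two main theorems of that paper.

The paper is arranged as follows. In Section~\ref{sec:koszul} we obtain an interpolation statement from a Koszul complex which need not be a resolution. Section~\ref{sec:ample} applies the same complex to $n+1$ polynomials. Section~\ref{sec:res} deals with residues along fibres, and Section~\ref{sec:def} with systems that have fewer zeros than the mixed volume. The four theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists some remaining questions.

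\section{Koszul complexes on toric varieties}\label{sec:koszul}

Combining the Koszul complex with Serre duality is the method of Griffiths and Harris \cite{GH78b}, reviewed in \cite[\S1]{EL19}. For its toric use see \cite{CoD05,DK05,Sop07}. The point here is that the part of the argument which yields interpolation does not require a regular sequence.

\subsection{The class of a common zero}

We denote by $X$ a smooth projective toric variety whose fan refines the normal fans of the finitely many polytopes under consideration. Each such lattice polytope $Q$ defines a line bundle $L_Q$, trivialized over $T$. Its sections are the Laurent polynomials supported in $Q$, it is generated by the monomials at the vertices, and $L_{Q+Q'}=L_Q\otimes L_{Q'}$. We trivialize the canonical bundle $\omega$ over $T$ by $\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$. By \cite[Theorem 9.2.7]{CLS11} and Serre duality,
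\begin{equation}\label{eq:van}
\dim H^q(X,\omega\otimes L_Q)=
\begin{cases}
\#(M\cap\operatorname{relint}Q)&\text{if } q=n-\dim Q,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
and $H^0(X,\omega\otimes L_Q)=\cL(Q^\circ)$ when $\dim Q=n$.

Let $f_1,\dots,f_r$ be supported in $P_1,\dots,P_r$. When we speak of their zeros in $X$, we view $f_i$ as a section of $L_{P_i}$. Given a lattice polytope $Q$, consider the Koszul complex $K$ with terms
\[
K^p=\bigoplus_{|I|=p}\omega\otimes L_{P_I+Q},\qquad 0\le p\le r,
\]
whose differential is exterior multiplication by $(f_1,\dots,f_r)$. It is exact away from the common zeros. The sequence $0\to K^{\ge1}\to K\to K^0\to0$ gives an exact sequence of hypercohomology groups on $X$:
\begin{equation}\label{eq:les}
\HH^n(K^{\ge1})\to\HH^n(K)\xrightarrow{\varepsilon}H^n(K^0)\xrightarrow{\delta}\HH^{n+1}(K^{\ge1})\to\HH^{n+1}(K).
\end{equation}

\begin{lemma}\label{lem:point}
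Let $Q=\{0\}$ and let $z\in X$ be any common zero of $f_1,\dots,f_r$. There is a class $\gamma_z\in\HH^n(X,K)$ which restricts to zero on $X\setminus\{z\}$ and such that $\varepsilon(\gamma_z)$ spans $H^n(X,\omega)\cong\C$. In particular, $\delta=0$.
\end{lemma}

\begin{proof}
We have $K=\mathcal{H}om(K',\omega)$, where $K'=[\,\cdots\to\bigoplus_iL_{P_i}^{-1}\to\cO_X]$ is the Koszul complex placed in degrees $-r,\dots,0$. Since the $f_i$ vanish at $z$, evaluation at $z$ factors through morphisms of complexes $\cO_X\to K'\to\C_z$, where $\C_z$ is the skyscraper sheaf. Applying $\Ext^n(-,\omega)$ we get
\[
\Ext^n(\C_z,\omega)\longrightarrow\HH^n(X,K)\xrightarrow{\ \varepsilon\ }H^n(X,\omega).
\]
The composite is Serre dual to the isomorphism $H^0(\cO_X)\to H^0(\C_z)$. Let $\gamma_z$ be the image of a generator of $\Ext^n(\C_z,\omega)$. It restricts to zero on $X\setminus\{z\}$ because $\C_z$ does.
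\end{proof}

\subsection{Interpolation at the isolated zeros}

We now take $r=n$ and use the notation \eqref{eq:split}.

\begin{proposition}\label{prop:int}
Let $P_1,\dots,P_n$ be essential and let $\bff$ be any system.
\begin{enumerate}
\item[(a)] Let $Q$ be a lattice polytope with $\dim(P_I+Q)>|I|$ for all $I\subsetneq[n]$, including $I=\emptyset$. Then the image of $\cL((P+Q)^\circ)$ in $A\times A'$ contains $A\times0$.
\item[(b)] If the sequence is indecomposable, then $W$ has codimension at most one in $A$. If moreover {\rm i)} fails, the image of $\cL(P^\circ)$ in $A\times A'$ contains $A\times0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (b) put $Q=\{0\}$. As $T$ is affine, restriction gives a map
\[
\varphi\colon\HH^n(X,K)\to\HH^n(T,K)=A\times A'.
\]
We claim that its image contains $A\times0$. The sets $Z$ and $Z'=V_T(\bff)\setminus Z$ are disjoint and closed in $T$, and $K|_T$ is exact outside their union. Hence, in terms of cohomology with supports,
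\[
\HH^n(T,K)=\HH^n_Z(T,K)\oplus\HH^n_{Z'}(T,K).
\]
The summands are $\C[M]$-modules supported on $Z$ and on $Z'$, so they are $A$ and $A'$. By excision $\HH^n_Z(T,K)=\HH^n_Z(X,K)$. Thus the inclusion of the first summand factors through $\varphi$, which proves the claim.

In both cases, \eqref{eq:van} gives $H^{n-p}(X,K^p)=0$ for $0<p<n$. Therefore $H^0(X,K^n)\to\HH^n(K^{\ge1})$ is onto. By \eqref{eq:les}, the image of $H^0(X,K^n)=\cL((P+Q)^\circ)$ in $A\times A'$ is then $\varphi(\ker\varepsilon)$.

In case (a) we have $\dim Q>0$, so $H^n(K^0)=0$ and $\ker\varepsilon$ is the whole space. In case (b), $\ker\varepsilon$ has codimension at most one, hence so does $W$. Suppose that i) fails. Then there is a common zero $z\in X\setminus T$. Otherwise the zero scheme in $X$ would be complete and affine, hence finite, and its length would be the intersection number $L_{P_1}\cdots L_{P_n}=\MV(P_1,\dots,P_n)$. Lemma~\ref{lem:point} gives $\HH^n(X,K)=\ker\varepsilon\oplus\C\gamma_z$ with $\varphi(\gamma_z)=0$. So $\varphi(\ker\varepsilon)$ is the whole image of $\varphi$.
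\end{proof}

\section{Jacobians of $n+1$ ample divisors}\label{sec:ample}

Let $S$ be the homogeneous coordinate ring of a complete toric variety $X_\Sigma$, and let $F_j\in S_{\alpha_j}$, $0\le j\le n$, have ample Cartier degrees. The \emph{critical degree} $\rho$ is $\sum_j\alpha_j$ minus the sum of the degrees of the variables.

Given a complete flag $\bfsigma\colon\{0\}=\sigma_0\subset\dots\subset\sigma_n$ of cones, let $z_i$ be the product of the variables whose rays lie in $\sigma_i$ but not in $\sigma_{i-1}$, and let $z_0$ be the product of the remaining ones. Every form of degree $\alpha_j$ can be written as $F_j=\sum_{i=0}^nF_{ij}z_i$ with the $F_{ij}$ homogeneous, and the \emph{discrete jacobian} is $\Delta_{\bfF,\bfsigma}=\det(F_{ij})\in S_\rho$; see \cite{CCD97,DK05}.

If $\alpha_j=k_j\alpha$ with $\alpha$ ample, there is also the \emph{toric jacobian} $J_\bfF\in S_\rho$. Its product with a fixed nonzero term is a determinant with first row $(k_0F_0,\dots,k_nF_n)$, whose other rows consist of partial derivatives of the $F_j$ \cite[(1.7)]{CDS98}.

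Both jacobians vanish at the common zeros of the $F_j$ in the torus. For $J_\bfF$ this is seen from the first row. For $\Delta_{\bfF,\bfsigma}$, the nonzero vector $(z_0,\dots,z_n)$ annihilates the matrix $(F_{ij})$ at such a point. This vanishing and the polynomial dependence on the data are all we need.

\begin{proposition}\label{prop:jac}
Let $P_0,\dots,P_n$ be $n$-dimensional lattice polytopes. Let $\cU$ be a finite-dimensional vector space, with a linear surjection $u\mapsto(f_{0,u},\dots,f_{n,u})$ onto the space of systems supported in them. Let $\Theta\colon\cU\to\cL((P_0+\dots+P_n)^\circ)$ be a polynomial map such that, for all $u$, $\Theta(u)$ vanishes at the common zeros of the $f_{i,u}$ in $T$. Then, whenever the $f_{i,u}$ have a common zero in $X$,
\[
\Theta(u)\in\sum_{i=0}^nf_{i,u}\,\cL\Big(\big(\textstyle\sum_{j\ne i}P_j\big)^\circ\Big).
\]
\end{proposition}

\begin{proof}
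Let $\cK$ be the Koszul complex of the universal system on $X\times\cU$, with $Q=\{0\}$. By \eqref{eq:van}, its terms of positive degree have no higher cohomology. So $\HH^{n+1}(\cK^{\ge1})$ is the cokernel of $H^0(\cK^n)\to H^0(\cK^{n+1})$, and $\Theta$ defines a class $[\Theta]$ in it. The same description holds for the restriction $K_u$ of $\cK$ to $X\times\{u\}$, and we must show that $[\Theta(u)]=0$ in $\HH^{n+1}(K_u^{\ge1})$.

The $L_{P_i}$ are globally generated, so the zero scheme $\cY\subset X\times\cU$ of the universal system is a vector bundle over $X$, of codimension $n+1$. Hence $\cK$ is a resolution of $\cK^{n+1}|_\cY$, and $\HH^{n+1}(\cK)=H^0(\cY,\cK^{n+1}|_\cY)$. The image of $[\Theta]$ in this group is zero, since $\cY$ is reduced and irreducible and $\Theta$ vanishes on its part over $T$. By the sequence \eqref{eq:les} for $\cK$, the class $[\Theta]$ lies in the image of $\delta$. Connecting maps commute with restriction to $X\times\{u\}$, so $[\Theta(u)]$ lies in the image of the map $\delta$ for $K_u$. That map is zero by Lemma~\ref{lem:point}.
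\end{proof}

\section{Residues in the torus and along fibres}\label{sec:res}

\subsection{Local residues}

We use three standard properties of the residue at an isolated zero $\xi$; see \cite[Chapter 5]{GH78} and \cite[\S5]{AGV85}.
\begin{enumerate}
\item[(R1)] The pairing $(g,h)\mapsto\Res_\xi(gh)$ is well defined and nondegenerate on $A_\xi$.
\item[(R2)] $\Res_\xi(gJ^T_\bff)=\mu_\xi\,g(\xi)$. By (R1), the maximal ideal of $A_\xi$ therefore annihilates $J^T_\bff$.
\item[(R3)] If systems $\bff'$ with simple zeros tend to $\bff$, then exactly $\mu_\xi$ of their zeros $\xi'$ tend to $\xi$, and $\sum_{\xi'}h(\xi')/J^T_{\bff'}(\xi')$ tends to $\Res_\xi(h)$.
\end{enumerate}
Orthogonal complements in $A$ refer to the nondegenerate pairing $\Res^T_\bff(gh)$.

Hickel \cite{Hic08} proved that the jacobian of $n$ holomorphic germs in $n$ variables belongs to the ideal they generate if their germ of common zeros has positive dimension. The analytic local ring is faithfully flat over the algebraic one, so we obtain:
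\begin{enumerate}
\item[(R4)] The class of $J^T_\bff$ in $A\times A'$ lies in $A\times0$.
\end{enumerate}

\subsection{Fibres}

For the rest of this section the sequence is essential. For a proper tight set $I$, we choose monomial coordinates $t=(x,y)$ in which $\pi_I(x,y)=x$.

\begin{lemma}\label{lem:free}
A point $\xi\in T$ is an isolated zero of $\bff$ if and only if $\eta=\pi_I(\xi)$ is an isolated zero of $\bff_I$ in $T_I$ and $\xi$ is an isolated zero of the system on $\pi_I^{-1}(\eta)$. In that case $A_\xi$ is free over the local algebra $O_\eta$ of $\bff_I$ at $\eta$, and its rank is the multiplicity of $\xi$ in the fibre.
\end{lemma}

\begin{proof}
If $\xi$ is isolated, then $V_{T_I}(\bff_I)\times(\C^*)^{n-|I|}$ is cut down to a point near $\xi$ by $n-|I|$ equations, so $\eta$ is isolated. The rest of the first assertion is clear. The localization of $O_\eta[y^{\pm1}]$ at $\xi$ is flat over $O_\eta$, and the $f_i$, $i\notin I$, form a regular sequence in its closed fibre. So $A_\xi$ is flat over $O_\eta$ \cite[Corollary to Theorem 22.5]{Mat86}, hence free.
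\end{proof}

Together with \eqref{eq:prod} and Bernstein's bound, this gives
\begin{equation}\label{eq:count}
\text{i)}\iff\text{$\bff_I$ has degree $m_I$ and all fibres over its isolated zeros are full.}
\end{equation}

\begin{lemma}\label{lem:rel}
If $\pi_I^{-1}(\eta)$ is a full fibre, then \eqref{eq:rel} holds for all $g\in\C[M_I]$ and $h\in\cL(P^\circ)$. Moreover, {\rm iii)} and {\rm iv)} hold.
\end{lemma}

\begin{proof}
Let $\mu=\dim O_\eta$ and let $\bff'$ be a generic system close to $\bff$. Then $\bff'_I$ has $\mu$ simple zeros $\eta'$ near $\eta$. By Lemma~\ref{lem:free}, $\bff'$ has $\mu\,\overline m_I$ simple zeros near $Z\cap\pi_I^{-1}(\eta)$. They lie over the points $\eta'$, and each of these carries at most $\overline m_I$ zeros. So they are all the zeros of $\bff'$ over the points $\eta'$, and there are $\overline m_I$ in each fibre.

The jacobian of $\bff'$ is, up to sign, that of $\bff'_I$ in $x$ times that of the other polynomials in $y$. The first factor and $g$ are constant on fibres. The polynomial $h(\eta',y)$ is supported in the interior of the sum of the projections of the $P_i$, $i\notin I$. By Theorem~\ref{EJ}, the values of $gh/J^T_{\bff'}$ add up to zero over each $\eta'$. Now \eqref{eq:rel} follows from (R3).

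Finally, by (R2) the left side of \eqref{eq:rel} is positive for $g=1$ and $h=J^T_\bff$. So the class of $J^T_\bff$ is not in $W$, which gives iii) and iv).
\end{proof}

In particular, taking $I=\emptyset$, we see that i) always implies ii).

\subsection{Tight sets}

\begin{lemma}\label{lem:one}
The sequence is indecomposable if and only if $m_I=1$ for every proper tight set $I$.
\end{lemma}

\begin{proof}
Let $I\ne\emptyset$ be a proper tight set and let $\bff_I$ be generic. If $m_I=1$, every monomial has nonzero global residue for $\bff_I$, so $P_I$ has no relative interior lattice point by Theorem~\ref{EJ}. Conversely, if the sequence is indecomposable, then so is $(P_i)_{i\in I}$, and it has no interior monomials. Proposition~\ref{prop:int}(b) gives $m_I\le1$.
\end{proof}

Tight sets are known to be closed under union and intersection; see for instance \cite{Pok25}. Indeed, if $I$ and $I'$ are tight, then
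\[
|I\cup I'|+|I\cap I'|\le\dim P_{I\cup I'}+\dim P_{I\cap I'}\le\dim P_I+\dim P_{I'}=|I|+|I'|,
\]
so equality holds throughout.

Let $I_1,\dots,I_k$ be the maximal proper tight sets, and put $I_0=I_1\cap\dots\cap I_k$ and $B_j=[n]\setminus I_j$ for $j\ge1$. By maximality $I_j\cup I_l=[n]$ for distinct $j,l\ge1$. So $[n]$ is the disjoint union of $I_0,B_1,\dots,B_k$, and each $I_0\cup B_j$ is tight, being the intersection of the $I_l$ with $l\ne0,j$.

Let $U_0=\lin P_{I_0}$, and let $U_j$ be a rational complement of $U_0$ in $\lin P_{I_0\cup B_j}$. Counting dimensions,
\[
\R^n=U_0\oplus U_1\oplus\dots\oplus U_k,\qquad\lin P_{I_j}=\bigoplus_{l\ne j}U_l\quad(j\ge1).
\]
Let $R_j$ be the projection of $P_{B_j}$ to $U_j$, and let $R=P_{[n]\setminus I_0}$. Both $P$ and $R$ project along $U_0$ onto $R_1\times\dots\times R_k$. For $b$ in the interior of this product, put
\[
Q_b=\{a\in U_0: a+b\in R\}.
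\]

\begin{lemma}\label{lem:blocks}
With this notation:
\begin{enumerate}
\item[(a)] For $j\ge1$, the projections to $U_j$ of the $P_i$, $i\in B_j$, form an essential sequence with no nonempty proper tight set.
\item[(b)] $\operatorname{relint}(P_{I_0}+Q_b)+b\subseteq P^\circ$.
\item[(c)] $\dim(P_I+Q_b)>|I|$ for every $I\subsetneq I_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $C\subseteq B_j$, the projection of $P_C$ has dimension $\dim P_{I_j\cup C}-|I_j|\ge|C|$. If $\emptyset\ne C\ne B_j$, the inequality is strict by the maximality of $I_j$.

(b) The affine space $U_0+b$ meets $P^\circ$, and its intersection with $P$ is $P_{I_0}+Q_b+b$. The relative interior of such a slice is the slice of $P^\circ$.

(c) Since $U_0+b$ meets the relative interior of $R$, the affine hull of $Q_b$ is a translate of $U_0\cap\lin R$. Suppose that $\dim(P_I+Q_b)\le|I|$. Then $I$ is tight and $U_0\cap\lin R\subseteq\lin P_I$. So $\lin P_I+\lin R$ meets $U_0$ in $\lin P_I$ and surjects onto $\R^n/U_0$. Its dimension is thus $|I|+n-|I_0|$. Hence $I\cup B_1\cup\dots\cup B_k$ is a proper tight set contained in none of $I_1,\dots,I_k$, a contradiction.
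\end{proof}

\section{Systems with fewer zeros than the mixed volume}\label{sec:def}

This section is needed only for Theorem~\ref{thmC}. Let $\cA_1,\dots,\cA_n\subset M$ be finite sets whose convex hulls form an essential sequence of mixed volume $m$. Let $\cU$ be the space of systems with these supports, and let $N\subset\cU$ be the set of those of degree less than $m$.

Define circuits $(w,C)$ as in the Introduction, with $I=\emptyset$ and with $\cA_i$ in place of $P_i\cap M$. Let $H_{w,C}\subset\cU$ be the closure of the set of systems for which the $f_i^w$, $i\in C$, have a common zero in $T$. The next lemma is the well-known resultant form of Bernstein's second theorem \cite{Ber75,HS95}. We include a proof because the coefficients are arbitrary.

\begin{lemma}\label{lem:N}
A system lies in $N$ if and only if it has a zero in $X\setminus T$. The set $N$ is the union of the finitely many sets $H_{w,C}$ attached to circuits. Each of them is an irreducible hypersurface whose equation involves every $f_i$ with $i\in C$.
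\end{lemma}

\begin{proof}
The universal zero set $\cY\subset X\times\cU$ is a vector bundle over $X$, so it is irreducible of dimension $\dim\cU$. Hence the set $N'$ of systems with a zero in $X\setminus T$ is a proper closed subvariety. Systems outside $N'$ have degree $m>0$. Thus $N\subseteq N'$, and the part of $\cY$ over $\cU\setminus N'$ is dense. It follows that $u\notin N'$ whenever the zeros of the systems near $u$ and outside $N'$ stay in a compact subset of $T$.

This happens if $u$ has degree $m$, because isolated zeros persist with their multiplicities. So $N=N'$. It would also happen at a point $u\in N$ near which $N$ had codimension at least two. Indeed, the coefficients of the polynomials $\prod_\xi(\lambda-\xi_j^{\pm1})^{\mu_\xi}$ are holomorphic outside $N$, and would extend across $u$. Therefore $N$ has pure codimension one.

By the orbit decomposition of $X$, the set $N$ is the union of the finitely many sets $H_{w,[n]}$, $w\ne0$. By \cite[\S1, Theorem 1.1]{Stu94}, for every $C$ the variety $H_{w,C}$ is irreducible of codimension $\max_{D\subseteq C}(|D|-\operatorname{rank}\Lambda^w_D)$. By \cite[Corollary 1.1]{Stu94}, $H_{w,[n]}$ is a hypersurface exactly when there is a circuit $(w,C)$, and then it equals $H_{w,C}$. Finally, for $i\in C$ the codimension formula gives $H_{w,C\setminus\{i\}}=\cU$. So a generic system can be moved into $H_{w,C}$ by changing $f_i$ alone, and the equation must involve $f_i$.
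\end{proof}

Let $\Lambda\subseteq M$ be generated by the differences of points lying in the same $\cA_i$. The finite group $\Hom(M/\Lambda,\C^*)\subset T$ acts freely on the isolated zeros of any system. In particular $m\ge[M:\Lambda]$.

\begin{lemma}\label{lem:some}
If $m>[M:\Lambda]$, some system has degree strictly between $0$ and $m$.
\end{lemma}

\begin{proof}
Let $\phi_i\colon X\to\P^{|\cA_i|-1}$ be the map given by the monomials of $\cA_i$, and take $\bff$ with $m$ simple zeros. These do not form a single orbit of $\Hom(M/\Lambda,\C^*)$. So, after renumbering, there are zeros $\xi_1,\xi_2$ with $\phi_1(\xi_1)\ne\phi_1(\xi_2)$. Near $\xi_j$, the set $\{f_2=\dots=f_n=0\}\subseteq X$ is a smooth curve. Let $\Gamma_j$ be its irreducible component through $\xi_j$. Then $D_j=\phi_1(\Gamma_j)$ is a curve, because $f_1$ vanishes at $\xi_j$ but not on all of $\Gamma_j$.

The curve $D_1$ meets every coordinate hyperplane, and no point lies on all of them. So it contains two points $p\ne q$ that each have a zero coordinate. Both come from $\Gamma_1\setminus T$. The hyperplane defined by $f_1$ contains $\phi_1(\xi_1)$ and $\phi_1(\xi_2)$, but not $p$, by Lemma~\ref{lem:N}. Hence some $D_j$ is not the line $pq$. Exchanging $p$ and $q$ if necessary, this $D_j$ is not a line through $p$.

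There is then a hyperplane through $p$ and $\phi_1(\xi_j)$ which does not contain $D_j$. Let $g$ be the corresponding polynomial supported in $\cA_1$. The system $(g,f_2,\dots,f_n)$ has $\xi_j$ as an isolated zero, and it has a zero in $X\setminus T$. By Lemma~\ref{lem:N} its degree is less than $m$.
\end{proof}

\section{The proofs of the main results}\label{sec:proofs}

\subsection{Indecomposable sequences}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If i) holds, Lemma~\ref{lem:rel} with $I=\emptyset$ gives ii), iii) and iv). Since $W$ has codimension at most one by Proposition~\ref{prop:int}(b), it is the kernel of the nonzero functional $\Res^T_\bff$.

If i) fails, the image of $\cL(P^\circ)$ contains $A\times0$ by the same proposition. So iv) fails, and iii) fails by (R4). If $A\ne0$, then ii) fails by (R1).
\end{proof}

\subsection{Arbitrary sequences}

\begin{proof}[Proof of Theorem~\ref{thmB}]
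For a proper tight set $I$, let $E_I\subseteq A$ be the image under pullback of $\prod_\eta O_\eta$, where $\eta\in T_I$ runs over the points with full fibre. We extend by zero at the isolated zeros outside these fibres. Put $E=\sum_IE_I$. Assertion (a) says that $W=E^\perp$, or equivalently $E=W^\perp$. Lemma~\ref{lem:rel} gives $E\subseteq W^\perp$, and shows that a full fibre forces iii) and iv). If there is no full fibre, (a) shows that iv) fails. So it suffices to prove (a), (b) and
\begin{enumerate}
\item[(c$'$)] if there is no full fibre, then $J^T_\bff\in\cL(P^\circ)+\langle\bff\rangle$.
\end{enumerate}

\smallskip
\emph{Step 1: refining the lattice.} Let $\widetilde M\supseteq M$ be a lattice in which $M$ has finite index. We mark with a tilde the objects attached to the same system over $\widetilde M$. The map $\widetilde T\to T$ is an unramified covering with group $G=\Hom(\widetilde M/M,\C^*)$. So $\widetilde Z$ is the preimage of $Z$, and $A=\widetilde A^G$.

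Averaging over $G$ deletes the monomials outside $M$. It therefore maps $\widetilde\cL(P^\circ)$ onto $\cL(P^\circ)$, and the ideal of $\bff$ in $\C[\widetilde M]$ onto its ideal in $\C[M]$. The two jacobians differ by a nonzero constant factor. The global residue on $\widetilde A$ is $G$-invariant and restricts to a nonzero multiple of the one on $A$. Hence ii) and iii) are unaffected by the change of lattice, and $W^\perp=(\widetilde W^\perp)^G$.

Each fibre of $\widetilde\pi_I$ covers a fibre of $\pi_I$ with degree $[\widetilde M/\widetilde M_I:M/M_I]$, and $\overline m_I$ is multiplied by the same number. So one fibre is full if and only if the other is. Since $\C[\widetilde M_I]^G=\C[M_I]$, averaging also gives $E=\widetilde E^G$. Thus (a), (b) and (c$'$) for $\widetilde M$ imply the same statements for $M$.

We use the notation of Lemma~\ref{lem:blocks}. For $j\ge1$ let $M_j$ be the projection of $M$ to $U_j$, and put
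\[
\mathcal B=(R_1^\circ\cap M_1)\times\dots\times(R_k^\circ\cap M_k).
\]
The finitely many polytopes $Q_b$, $b\in\mathcal B$, are rational. Choose a lattice $M_0\subset U_0$ containing their vertices and the projection of $M$. Replacing $M$ by $M_0\oplus\dots\oplus M_k$, we get coordinates $(x,y_1,\dots,y_k)$ in which $\bff_{I_0}$ involves only $x$, and $\bff_{B_j}$ involves only $x$ and the group of variables $y_j$.

\smallskip
\emph{Step 2: interpolation on the base.} Write $\C[x^{\pm1}]/\langle\bff_{I_0}\rangle=A_0\times A_0'$ as in \eqref{eq:split}, with $A_0=\prod_\eta O_\eta$. We claim that
\begin{equation}\label{eq:base}
(A_0\times0)\,y^b\ \text{ lies in the image of }\cL(P^\circ)\text{ in }\C[M]/\langle\bff\rangle\quad\text{for all }b\in\mathcal B.
\end{equation}
This is clear if $I_0=\emptyset$. Otherwise, by Lemma~\ref{lem:blocks}(c) and Proposition~\ref{prop:int}(a), each element of $A_0\times0$ is represented by a polynomial in $x$ supported in the relative interior of $P_{I_0}+Q_b$. Its product with $y^b$ lies in $\cL(P^\circ)$ by Lemma~\ref{lem:blocks}(b).

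\smallskip
\emph{Step 3: proof of {\rm(a)}.} Fix an isolated zero $\eta$ of $\bff_{I_0}$. For $1\le j\le k$, let $d_j=d_j(\eta)$ be the degree of the system $\bff_{B_j}(\eta,y_j)$. Put $\epsilon_j=1$ if $d_j=\overline m_{I_j}$, and $\epsilon_j=0$ otherwise. Let $A_j$ be the product of the local algebras of $\bff_{I_0\cup B_j}$, in the variables $(x,y_j)$, at its isolated zeros over $\eta$. By Lemma~\ref{lem:free}, $A_j$ is free of rank $d_j$ over $O_\eta$, and
\[
A=\prod_\eta A(\eta),\qquad A(\eta)=A_1\otimes_{O_\eta}\dots\otimes_{O_\eta}A_k .
\]
The fibre of $\pi_{I_j}$ through an isolated zero over $\eta$ is full exactly when $\epsilon_j=1$. So the subspace $E^*=E_{I_1}+\dots+E_{I_k}$ of $E$ is the product over $\eta$ of the spaces
\begin{equation}\label{eq:E}
E^*(\eta)=\sum_{j:\,\epsilon_j=1}A_1\otimes\dots\otimes A_{j-1}\otimes O_\eta\otimes A_{j+1}\otimes\dots\otimes A_k .
\end{equation}
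If $\epsilon_j=1$ then $A_j\ne0$, and $1$ is part of an $O_\eta$-basis of $A_j$ by Nakayama's lemma. Hence $A(\eta)/E^*(\eta)=\bigotimes_j(A_j/\epsilon_jO_\eta)$ is free of rank $\prod_j(d_j-\epsilon_j)$.

By Lemma~\ref{lem:blocks}(a), Proposition~\ref{prop:int}(b) applies to the system $\bff_{B_j}(\eta,y_j)$. It gives $d_j-\epsilon_j$ monomials with exponents in $R_j^\circ$ that are linearly independent in the reduction of $A_j$ modulo the maximal ideal of $O_\eta$. They are part of an $O_\eta$-basis of $A_j$. Their products are $\prod_j(d_j-\epsilon_j)$ monomials $y^b$, $b\in\mathcal B$, which are part of an $O_\eta$-basis of $A(\eta)$. By \eqref{eq:base}, $W$ contains their $O_\eta$-span, extended by zero on the other factors of $A$. Therefore
\[
\dim W\ \ge\ \sum_\eta\dim O_\eta\prod_{j=1}^k\big(d_j(\eta)-\epsilon_j(\eta)\big)\ =\ \dim A-\dim E^*.
\]
Since $E^*\subseteq E\subseteq W^\perp$, we conclude that $E^*=E=W^\perp$.

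\smallskip
\emph{Step 4: proof of {\rm(b)}.} Condition ii) says that $1\in W^\perp=E$. Elements of $E$ have zero component at an isolated zero lying on no full fibre, so ii) excludes such zeros. Conversely, suppose that every isolated zero lies on a full fibre. Then $E=E^*$ has nonzero projection to each nonzero $A(\eta)$. So for each such $\eta$ some $\epsilon_j$ equals $1$, and \eqref{eq:E} contains the unit of $A(\eta)$. Hence $1\in E$.

\smallskip
\emph{Step 5: proof of {\rm(c$'$)}.} The jacobian matrix is block triangular, so
\[
J^T_\bff=\pm J_0(x)\,J_1(x,y_1)\cdots J_k(x,y_k),
\]
where $J_0$ is the jacobian of $\bff_{I_0}$ in $x$ and $J_j$ is that of $\bff_{B_j}$ in $y_j$. By (R2) and (R4), the class of $J_0$ in $A_0\times A_0'$ is a sum $\sum_\eta s_\eta$, where $s_\eta\in O_\eta$ is annihilated by the maximal ideal of $\eta$. In $\C[M]/\langle\bff\rangle$ we thus have $s_\eta\,g(x,y)=s_\eta\,g(\eta,y)$ for every $g$, and in particular $s_\eta f_i(\eta,y)=0$. So in this ring
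\[
J^T_\bff=\pm\sum_\eta s_\eta\prod_{j=1}^kJ_j(\eta,y_j),
\]
and each $J_j(\eta,y_j)$ may be changed modulo $\langle\bff_{B_j}(\eta,y_j)\rangle$.

Fix $\eta$. If some $d_j$ is zero, then $J_j(\eta,y_j)$ lies in that ideal by (R4), and the term of $\eta$ vanishes. Otherwise there are isolated zeros over $\eta$. As there is no full fibre, all the $\epsilon_j$ are then zero. By Theorem~\ref{thmA}, each $J_j(\eta,y_j)$ can be replaced by a polynomial supported in $R_j^\circ$. The term of $\eta$ becomes a linear combination of the $s_\eta y^b$, $b\in\mathcal B$, and \eqref{eq:base} completes the proof.
\end{proof}

\subsection{The optimal hypothesis on the polytopes}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For a system with an isolated zero, i) implies ii) by Lemma~\ref{lem:rel}, and ii) implies iii) by (R2). So by Theorem~\ref{thmB}(c), statement (1) means that every system with a full fibre satisfies i).

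Fix a proper tight set $I$, and put $G_I=\Hom(M_I/\Lambda_I,\C^*)\subset T_I$. Let $\cU$ be the space of tuples $(f_i)_{i\notin I}$. For $\theta\in T_I$, let $N^\theta\subset\cU$ be the set of tuples of degree less than $\overline m_I$ on $\pi_I^{-1}(\theta)$. Restriction to this fibre is a linear surjection from $\cU$ onto the space of systems supported in the projections of the sets $P_i\cap M$. By Lemma~\ref{lem:N}, $N^\theta$ is the union, over the $I$-circuits, of the irreducible hypersurfaces
\[
H^\theta_{w,C}=\overline{\{(f_i)\in\cU:\ \text{the $f_i^w$, $i\in C$, have a common zero in }\pi_I^{-1}(\theta)\}} .
\]

Assume (2), and let $\pi_I^{-1}(\eta)$ be a full fibre of $\bff$. As $|G_I|=m_I$, the system $\bff_I$ has degree $m_I$ and its isolated zeros are the points $g\eta$, $g\in G_I$. For an $I$-circuit $(w,C)$, condition (2) says that $M_I/\Lambda_I\to M/(\Lambda_I+\Lambda^w_C)$ is injective. So each $g\in G_I$ extends to a character $\tilde g\in T$ trivial on $\Lambda^w_C$. Translation by $\tilde g$ takes the fibre over $\eta$ to the fibre over $g\eta$, and multiplies each $f_i^w$, $i\in C$, by a nonzero constant. Thus $H^{g\eta}_{w,C}=H^\eta_{w,C}$. It follows that $N^{g\eta}=N^\eta$, so all the fibres over the points $g\eta$ are full. Now i) follows from \eqref{eq:count}.

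Assume (1). If $m_I\ne[M_I:\Lambda_I]$, Lemma~\ref{lem:some} gives a system $\bff_I$ of degree strictly between $0$ and $m_I$. Complete it by a tuple outside $N^\eta$ for all its isolated zeros $\eta$. The resulting system has isolated zeros, satisfies ii) by Theorem~\ref{thmB}(b), and fails i) by \eqref{eq:count}. So $m_I=[M_I:\Lambda_I]$.

Now fix $\bff_I$ with an isolated zero $\eta$, an element $g\in G_I$ and an $I$-circuit $(w,C)$. By (1) and \eqref{eq:count}, we have $N^{g\eta}\subseteq N^\eta$. Hence $H:=H^{g\eta}_{w,C}$ equals $H^\eta_{w',C'}$ for some $I$-circuit $(w',C')$. A general point $u\in H$ therefore lies on two linear subspaces contained in $H$,
\[
\{f_i^w(\xi)=0,\ i\in C\}\quad\text{and}\quad\{f_i^{w'}(\xi')=0,\ i\in C'\},
\]
with $\pi_I(\xi)=g\eta$ and $\pi_I(\xi')=\eta$. The differential at $u$ of the irreducible equation of $H$ vanishes on both. As a linear form on $\cU$, it can thus be written as
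\[
\sum_{i\in C}\lambda_if_i^w(\xi)=\sum_{i\in C'}\lambda_i'f_i^{w'}(\xi').
\]
For $i\in C$ the equation involves $f_i$, and a nonzero partial derivative of it cannot vanish on all of $H$. So $\lambda_i\ne0$. Comparing coefficients, we get $i\in C'$ and $\lambda_i\xi^a=\lambda_i'(\xi')^a$ for all $a\in P_i^w\cap M$. Thus the character $\xi/\xi'$ is trivial on $\Lambda^w_C$, and it restricts to $g$ on $M_I$. We have shown that every $g\in G_I$ is trivial on $\Lambda^w_C\cap M_I$. This group is therefore contained in $\Lambda_I$, which proves (2).

If $\Lambda_I=M_I$ for all proper tight sets, (2) says that all the $m_I$ equal $1$. By Lemma~\ref{lem:one} this is indecomposability. When it fails, we constructed above a system with an isolated zero satisfying ii) but not i).
\end{proof}

\subsection{The jacobians}

\begin{proof}[Proof of Theorem~\ref{thmD}]
The polytopes $P_0,\dots,P_n$ of the degrees $\alpha_0,\dots,\alpha_n$ are $n$-dimensional lattice polytopes. Dehomogenization identifies $S_{\alpha_i}$ with the polynomials supported in $P_i$, and gives
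\[
S_\rho\cong\cL\big((P_0+\dots+P_n)^\circ\big),\qquad S_{\rho-\alpha_i}\cong\cL\Big(\big(\textstyle\sum_{j\ne i}P_j\big)^\circ\Big),
\]
compatibly with multiplication. Take for $X$ the variety of a smooth projective refinement of $\Sigma$. Since $X\to X_\Sigma$ is onto, the common zero lifts to $X$.

Now apply Proposition~\ref{prop:jac}, whose vanishing hypothesis was checked in Section~\ref{sec:ample}. For $\Delta_{\bfF,\bfsigma}$, let $\cU$ be the space of matrices $(F_{ij})$ with $F_{ij}\in S_{\alpha_j-\deg z_i}$, and let $\Theta$ be the determinant. For $J_\bfF$, let $\cU=\bigoplus_jS_{\alpha_j}$ and $\Theta(\bfF)=J_\bfF$.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{thmB} decides condition ii) for each system, and Theorem~\ref{thmC} decides for which polytopes i), ii) and iii) are always equivalent. We have not settled the following variant.

\begin{question}
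Suppose that $\Lambda_I\ne M_I$ for some proper tight set $I$. Which combinatorial condition on the polytopes expresses that ii) implies i) for all systems with an isolated zero?
\end{question}

The proof of Theorem~\ref{thmC} shows that the equalities $m_I=[M_I:\Lambda_I]$ are necessary and that condition (2) is sufficient.

\begin{question}
Section~\ref{sec:koszul} does not depend on the characteristic, whereas our use of (R2)--(R4) does. What should replace iii) in positive characteristic?
\end{question}

Finally, \cite[Question 7.2]{DD26} asks whether $(S/\langle F_1,\dots,F_n\rangle)_\alpha$ has dimension $\MV-1$ when the sequence is indecomposable, the zeros are finitely many, and $\alpha$ is the degree corresponding to $P^\circ$. It does not in general. On $(\P^1)^3$, take generic forms of degrees $(d,d,0)$, $(1,1,1)$, $(1,1,1)$. There is no nonempty proper tight set, the mixed volume is $4d$, and $\alpha=(d,d,0)$. In this degree the ideal is spanned by $F_1$, so the quotient has dimension $(d+1)^2-1=(4d-1)+(d-1)^2$.

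\begin{question}
For an arbitrary system, can the kernel of $\cL(P^\circ)\to A$ be described as explicitly as its image is in Theorem~\ref{thmB}?
\end{question}

\end{document}
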